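\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\renewcommand*\labelenumi{(\theenumi)}

\title{A short proof of the rigidity of the automorphism groups\\ of a universal Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the universal Coxeter group of rank $n\geq 4$. Guerch proved that all automorphisms of $\Aut(W_n)$ and $\Out(W_n)$ are inner, apart from one outer class for $\Out(W_4)$. We give a short proof, based on one action on a tree and one cancellation argument. It does not use outer space, it needs no special treatment of rank $6$, and it reads the exceptional automorphism of $\Out(W_4)$ off a symmetric presentation.\footnote{{\bf Keywords:} universal Coxeter group, automorphism groups, groups acting on trees. {\bf AMS codes:} 20F55, 20E36, 20F28, 20E08.}
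\end{abstract}

\section{Introduction}

The universal Coxeter group of rank $n$ is $W_n=\langle x_1,\ldots,x_n\mid x_1^2,\ldots,x_n^2\rangle$. This note gives a new proof of the following two theorems of Guerch \cite{Guerch}.

\begin{theo}\label{thm:out}
The group $\Out(\Out(W_n))$ is trivial for $n\geq 5$ and has order $2$ for $n=4$.
\end{theo}

\begin{theo}\label{thm:aut}
The group $\Out(\Aut(W_n))$ is trivial for $n\geq 4$.
\end{theo}

These results have well-known counterparts for a free group $F_N$ with $N\geq 3$. Dyer and Formanek \cite{DF} showed that every automorphism of $\Aut(F_N)$ is inner, and Bridson and Vogtmann \cite{BV} gave a geometric proof which also covers $\Out(F_N)$. For $n\geq 5$, Theorem~\ref{thm:out} is also a consequence of Guerch's later and much harder computation of the abstract commensurator of $\Out(W_n)$ \cite{GuerchComm}.

\bigskip

The proof in \cite{Guerch} adapts that of \cite{BV} to the outer space of a free product \cite{GL}. It determines the fixed points there of three families of finite subgroups, by means of the realization theorem of Hensel and Kielak \cite{HK}, the contractibility of fixed point sets \cite{GLdef} and Levitt's description of stabilizers \cite{Levitt}. The analysis is carried out again for $\Aut(W_n)$. Ranks $4$ and $6$ need further arguments, and the exceptional automorphism is checked relation by relation.

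We keep the general plan of \cite{BV,Guerch}: make an automorphism $\alpha$ trivial on a finite subgroup, then find the image of one more generator. The subgroups $A$, $B$, $U$ below and the exceptional automorphism also come from \cite{Guerch}. The simplification lies in how the steps are carried out.

Let $A\simeq\Sym_n$ be the group of permutations of the generators. The only finite subgroups we study are those acting transitively on the $n$ conjugacy classes of involutions of $W_n$, and we show that they are conjugate into $A$ (Proposition~\ref{prop:trans}). Outside the exceptional case, a comparison of orders then lets us assume that $\alpha$ is the identity on $A$. Hence $\alpha$ preserves the centralizer of each subgroup of $A$, and the two centralizers we need can be computed with reduced words. In $\Aut(W_n)$, the centralizer of $\Sym_{n-1}$ has order $2$, which gives Theorem~\ref{thm:aut} at once. In $\Out(W_n)$, the centralizer of $\Sym_{n-2}$ is infinite dihedral (times $\ZZ/2\ZZ$ if $n=4$), and a single commutation relation finishes the argument. Finally, $\Out(W_4)$ is the quotient of an amalgam $\Sym_4*_{\Sym_3}\Sym_4$ by one relation, and the exceptional automorphism swaps the two factors.

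Besides basic Bass--Serre theory, we use two classical theorems, stated in Section~\ref{sec:prelim}: the presentation of $\Aut(W_n)$ and the structure theorem for virtually free groups. Section~\ref{sec:sub} treats transitive subgroups and centralizers, and Section~\ref{sec:rigid} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

Fix $n\geq 4$ and write $W=W_n$. Each element of $W$ is represented by a unique \emph{reduced word} in the $x_i$, that is, one with no two consecutive letters equal. The involutions are the nonempty reduced palindromes, and they form $n$ conjugacy classes, represented by $x_1,\ldots,x_n$. Every finite subgroup of $W$ has order at most $2$, and the centralizer of an involution $r$ is $\langle r\rangle$. In particular, an inner automorphism fixing two of the $x_i$ is trivial. We write $\ad_w$ for the conjugation $x\mapsto wxw^{-1}$.

Throughout, $\Gamma$ denotes either $\Aut(W)$ or $\Out(W)$. Its action on the conjugacy classes of involutions defines a surjection $\pi\colon\Gamma\to\Sym_n$. We call a subgroup $G\leq\Gamma$ \emph{transitive} if $\pi(G)$ is transitive on $\{1,\ldots,n\}$. This property is invariant under conjugation.

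Let $A\leq\Gamma$ be the group of permutations of $x_1,\ldots,x_n$, identified with $\Sym_n$ by $\pi$. For $i\neq j$, let $\sigma_{ij}$ be the automorphism that sends $x_i$ to $x_jx_ix_j$ and fixes the other generators. We use the same symbol for its outer class. The following is the presentation of Fouxe-Rabinovitch \cite{FR} and Gilbert \cite[Theorem 2.20]{Gilbert}, written for $W$.

\begin{theo}\label{thm:pres}
The group $\Aut(W)$ is generated by $A$ and the $\sigma_{ij}$. Defining relations are the multiplication table of $A$ and, for $a\in A$ and distinct indices $i,j,k,\ell$,
\begin{gather}
a\sigma_{ij}a^{-1}=\sigma_{a(i)a(j)},\tag{R1}\\
\sigma_{ij}^2=[\sigma_{ij},\sigma_{kj}]=1,\tag{R2}\\
[\sigma_{ij},\sigma_{k\ell}]=1,\tag{R3}\\
[\sigma_{ij}\sigma_{kj},\sigma_{ik}]=1.\tag{R4}
\end{gather}
Since $\ad_{x_j}=\prod_{i\neq j}\sigma_{ij}$, a presentation of $\Out(W)$ is obtained by adding, for every $j$,
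\begin{equation}
\textstyle\prod_{i\neq j}\sigma_{ij}=1.\tag{R5}
\end{equation}
\end{theo}

Thus $\Gamma=\langle A,\sigma_{12}\rangle$. The fact that the list of relations is complete is used only to construct the exceptional automorphism.

Let $B\leq A$ be the stabilizer of $n$, and let $U=\langle B,\sigma_{1n},\ldots,\sigma_{n-1,n}\rangle\leq\Gamma$. This subgroup is not transitive. In $\Aut(W)$ it is the semidirect product $(\ZZ/2\ZZ)^{n-1}\rtimes B$. It fixes $x_n$, so it meets $\Inn(W)$ exactly in $\langle\ad_{x_n}\rangle$. Its order is therefore $2^{n-1}(n-1)!$ in $\Aut(W)$ and $2^{n-2}(n-1)!$ in $\Out(W)$. Consequently
\begin{equation}\label{eq:order}
|U|>|A|\quad\text{unless }\Gamma=\Out(W_4),\text{ in which case }|U|=|A|.
\end{equation}

Our second input is due to Karrass, Pietrowski and Solitar \cite{KPS}.

\begin{theo}\label{thm:kps}
A finitely generated group with a free subgroup of finite index acts on a tree without inversions, with finite vertex stabilizers and with finite quotient.
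\end{theo}

The group $W$ satisfies this hypothesis, since its elements of even length form a free subgroup of index $2$.

\section{Transitive subgroups and centralizers}\label{sec:sub}

We begin with finite subgroups. Applying Theorem~\ref{thm:kps} to a preimage in the automorphism group is the classical way to realize finite groups of outer automorphisms of a free group; see \cite{Culler}.

\begin{prop}\label{prop:trans}
Every finite transitive subgroup $G$ of $\Gamma$ is conjugate to a subgroup of $A$.
\end{prop}

\begin{proof}
Let $E\leq\Aut(W)$ be the full preimage of the image of $G$ in $\Out(W)$. It contains $\Inn(W)$, which we identify with $W$, as a normal subgroup of finite index. So $E$ acts on a tree as in Theorem~\ref{thm:kps}.

Each involution $r\in W$ fixes a nonempty subtree. These subtrees are permuted by $E$, and they are pairwise disjoint because two distinct involutions of $W$ generate an infinite group. Collapse each of them to a vertex $v_r$, which we call \emph{marked}, and let $T$ be the convex hull of the marked vertices in the resulting tree. Then $E$ acts on $T$, with $\varphi\cdot v_r=v_{\varphi(r)}$. The stabilizer of $v_r$ in $W$ is the centralizer $\langle r\rangle$ of $r$, and $W$ acts freely on the complement $T^\circ$ of the marked vertices.

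The finite graph $X=W\backslash T$ is a tree, since $W$ is generated by vertex stabilizers \cite[I.5.4]{Serre}. It has $n$ marked vertices, one for each conjugacy class of involutions. Every leaf of $X$ is marked, since an unmarked leaf would lift to an unmarked leaf of the convex hull $T$. Now $G$ acts on $X$ and is transitive on the marked vertices. Hence \emph{the marked vertices of $X$ are exactly its leaves}.

It follows that $W\backslash T^\circ$, a tree with its leaves removed, is connected and simply connected. So $W$ permutes the components of $T^\circ$ transitively, and the closure $Y$ of any component maps isomorphically onto $X$. Let $v_{y_1},\ldots,v_{y_n}$ be the leaves of $Y$. As $Y$ is a fundamental domain, $W=\langle y_1\rangle*\cdots*\langle y_n\rangle$ by \cite[I.4, Theorem 10]{Serre}. The stabilizer $E_Y$ of $Y$ in $E$ permutes the $y_i$. The automorphism $x_i\mapsto y_i$ therefore conjugates a subgroup of $A$ onto $E_Y$.

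If $\Gamma=\Out(W)$, then $G$ is the image of $E_Y$, because $E=WE_Y$. If $\Gamma=\Aut(W)$, the finite group $G\leq E$ fixes a point of $T$. This point is not marked since $G$ is transitive. Taking the component of $T^\circ$ that contains it, we get $G\leq E_Y$.
\end{proof}

We turn to centralizers. For $k\in\{1,2\}$, let $W_k=\langle x_1,\ldots,x_k\rangle$, and let $H_k\leq A$ be the group of permutations of $x_{k+1},\ldots,x_n$. We regard $\Aut(W_k)$ as a subgroup of $\Aut(W)$ that fixes $x_{k+1},\ldots,x_n$. It commutes with $H_k$.

\begin{lem}\label{lem:cent}
If $\varphi\in\Aut(W)$ commutes with $H_k$, then $\varphi=\ad_w\, z\,\delta$ for some $w\in W_k$, some $z$ in the center of $H_k$ and some $\delta\in\Aut(W_k)$. In particular, the centralizer of $H_1$ in $\Aut(W)$ is $\{1,\ad_{x_1}\}$.
\end{lem}

\begin{proof}
The group $H_k$ acts on reduced words letter by letter, so its fixed subgroup is $W_k$. Hence $\varphi(W_k)=W_k$. The palindrome $\varphi(x_n)$ thus lies outside $W_k$, and we can write it as $wyw^{-1}$, where $w\in W_k$ and $y$ begins with a letter $x_j$ with $j>k$. Let $\delta\in\Aut(W_k)$ be the restriction of $\ad_w^{-1}\varphi$ to $W_k$. Then $z=\ad_w^{-1}\varphi\,\delta^{-1}$ commutes with $H_k$, fixes $x_1,\ldots,x_k$ and sends $x_n$ to $y$.

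For $h\in H_k$, the word $z(x_{h(n)})=h(y)$ begins with $x_{h(j)}$. So each of the $n$ letters begins one of the $n$ words $z(x_1),\ldots,z(x_n)$. These palindromes therefore have distinct first letters, and no cancellation occurs when they are substituted for the letters of a reduced word. Since $z$ is surjective, each letter must be one of the $z(x_i)$. Thus $z\in A$. As $z$ fixes $x_1,\ldots,x_k$ and commutes with $H_k$, it lies in the center of $H_k$.

For $k=1$, both $\Aut(W_1)$ and the center of $H_1\simeq\Sym_{n-1}$ are trivial.
\end{proof}

Let $D=\Aut(W_2)$ and $\tau=(1\;2)$. The group $D$ is infinite dihedral, generated by the involutions $\tau$ and $\sigma_{12}$. Indeed, let $x_1$ and $x_2$ act on $\mathbb R$ as the reflections in $0$ and $1$. The pairs of involutions generating $W_2$ are the pairs of reflections in consecutive integers. So $D$ is the isometry group of $\ZZ$, and $\tau$ and $\sigma_{12}$ are the reflections in $1/2$ and $1$.

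Let $Z$ be the center of $H_2$. It is trivial if $n\geq5$, and equal to $\langle(3\;4)\rangle$ if $n=4$.

\begin{lem}\label{lem:centout}
The group $D\times Z$ maps isomorphically onto the centralizer of $H_2$ in $\Out(W)$.
\end{lem}

\begin{proof}
Suppose that $\delta z$ is inner, with $\delta\in D$ and $z\in Z$. Applying $\pi$ gives $z=1$, and then $\delta=1$ because $\delta$ fixes $x_3$ and $x_4$. This proves injectivity.

Now let $\varphi\in\Aut(W)$ have outer class commuting with $H_2$. Then $\pi(\varphi)$ preserves $\{1,2\}$. After composing with an inner automorphism and possibly with $\tau$, we may assume that $\varphi(x_1)=x_1$. Put $y=\varphi(x_2)$. For $h\in H_2$, write $h\varphi=\ad_u\,\varphi h$ with $u\in W$. Evaluating at $x_1$ gives $u\in\{1,x_1\}$, and evaluating at $x_2$ gives $h(y)=uyu^{-1}$. The word $h(y)$ has the same length as $y$. The reduced form of $x_1yx_1$ does not, since $y$ is a nonempty palindrome other than $x_1$. Hence $u=1$. So $\varphi$ commutes with $H_2$ in $\Aut(W)$, and Lemma~\ref{lem:cent} applies.
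\end{proof}

\section{Rigidity of $\Out(W_n)$ and $\Aut(W_n)$}\label{sec:rigid}

The first step is common to both groups and to all ranks.

\begin{prop}\label{prop:norm}
Let $\alpha\in\Aut(\Gamma)$. If $\alpha(U)$ is not transitive, then $\alpha$ agrees on $A$ with an inner automorphism of $\Gamma$. This hypothesis always holds when $\Gamma\neq\Out(W_4)$.
\end{prop}

\begin{proof}
The last assertion follows from Proposition~\ref{prop:trans} and \eqref{eq:order}.

Consider the surjection $f=\pi\circ\alpha\colon\Gamma\to\Sym_n$, and suppose that $N=A\cap\ker f$ is nontrivial. A nontrivial normal subgroup of $\Sym_n$ is transitive. So $A=NB$, and by (R1) every $\sigma_{ij}$ is conjugate under $N$ to some $\sigma_{kn}$. Hence $f(U)=f(\Gamma)=\Sym_n$, contrary to the hypothesis.

Thus $f$ is injective on $A$, and $\alpha(A)$ is transitive of order $n!$. By Proposition~\ref{prop:trans}, after composing $\alpha$ with an inner automorphism we have $\alpha(A)=A$.

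The subgroup $\alpha(B)\leq\alpha(U)$ is not transitive, so it preserves a subset of $\{1,\ldots,n\}$ of size $k$ with $1\leq k\leq n/2$. Since $\alpha(B)$ has index $n$ in $A$, we get $\binom nk\leq n$, whence $k=1$. After a further conjugation in $A$, we have $\alpha(B)=B$. The formula $g(a(n))=\alpha(a)(n)$, for $a\in A$, then defines a permutation $g\in A$, and $\alpha(a)=gag^{-1}$ for all $a\in A$.
\end{proof}

\subsection{The group $\Out(W_n)$ for $n\geq5$}

For $n\geq 5$, Theorem~\ref{thm:out} follows from Proposition~\ref{prop:norm} and the next statement, which also holds for $n=4$.

\begin{prop}\label{prop:id}
An automorphism $\alpha$ of $\Out(W)$ that is the identity on $A$ is the identity.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:centout}, $\alpha$ preserves $D\times Z$. It fixes $\tau$ and $Z$, so it induces an automorphism of $(D\times Z)/Z=D$ fixing $\tau$. The only involutions that generate the infinite dihedral group $D$ together with $\tau$ are $\sigma_{12}$ and $\tau\sigma_{12}\tau=\sigma_{21}$. Therefore
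\[
\alpha(\sigma_{12})=\sigma_{12}z\quad\text{or}\quad\alpha(\sigma_{12})=\sigma_{21}z,\qquad\text{with }z\in Z.
\]
The element $\sigma_{12}$ commutes with its conjugate by $(1\;3)$, which is $\sigma_{32}$. So $\alpha(\sigma_{12})$ also commutes with its conjugate by $(1\;3)$.

Applying $\pi$ shows that $z=1$, because $(3\;4)$ and $(1\;4)$ do not commute. Moreover, $\sigma_{21}$ does not commute in $\Out(W)$ with its conjugate $\sigma_{23}$. Indeed, $\sigma_{21}\sigma_{23}$ and $\sigma_{23}\sigma_{21}$ both fix $x_1$ and $x_3$, but they send $x_2$ to the distinct elements $x_3x_1x_2x_1x_3$ and $x_1x_3x_2x_3x_1$. Hence $\alpha(\sigma_{12})=\sigma_{12}$. Since $A$ and $\sigma_{12}$ generate $\Out(W)$, we are done.
\end{proof}

\subsection{The group $\Out(W_4)$}

Let $\Gamma=\Out(W_4)$. For $\{i,j,k\}=\{1,2,3\}$, put $a_i=(i\;4)(j\;k)$ and $u_i=\sigma_{i4}$. Then
\[
A=\{1,a_1,a_2,a_3\}\rtimes B,\qquad U=\{1,u_1,u_2,u_3\}\rtimes B,
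\]
and $B\simeq\Sym_3$ acts on both Klein groups by permuting the indices.

\begin{prop}\label{prop:theta}
The natural map from $\Gamma'=(A*_BU)/\langle\!\langle(a_2u_3)^4\rangle\!\rangle$ to $\Out(W_4)$ is an isomorphism. Consequently $\Out(W_4)$ has an automorphism $\theta$ of order $2$ that exchanges $A$ and $U$.
\end{prop}

\begin{proof}
In $\Out(W_4)$ we have $(a_2u_3)^2=\sigma_{12}\sigma_{34}$, a product of two commuting involutions. So the natural map is well defined.

Conversely, define $\sigma'_{ij}=au_3a^{-1}\in\Gamma'$, where $a\in A$ satisfies $a(3)=i$ and $a(4)=j$. This does not depend on the choice of $a$, because $(1\;2)$ commutes with $u_3$ in $U$. The $\sigma'_{ij}$ satisfy (R1) by construction, so each remaining relation need only be checked up to a permutation of the indices. Relations (R2) and (R5) hold for $j=4$, since $\sigma'_{i4}=u_i$. Relation (R3) for $\sigma'_{12}=a_2u_3a_2$ and $\sigma'_{34}=u_3$ is the imposed relation. Relation (R4) reduces to (R3), since $\sigma'_{ij}\sigma'_{kj}=\sigma'_{\ell j}$ by (R2) and (R5). Theorem~\ref{thm:pres} now gives a homomorphism $\Out(W_4)\to\Gamma'$, which is inverse to the natural map on generators.

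The amalgam $A*_BU$ has an involutive automorphism that is the identity on $B$ and exchanges $a_i$ with $u_i$ for each $i$. It sends the relator $(a_2u_3)^4$ to $(u_2a_3)^4$, which is conjugate under $(2\;3)$ to $(u_3a_2)^4=(a_2u_3)^{-4}$. It therefore descends to $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out} for $n=4$]
The subgroups $A$ and $U$ are not conjugate, since only $A$ is transitive. So $\theta$ is not inner.

Let $\alpha\in\Aut(\Gamma)$. If $\alpha(U)$ and $\alpha(A)$ were both transitive, both would be conjugate to $A$ by Proposition~\ref{prop:trans} and \eqref{eq:order}. Then $U$ and $A$ would be conjugate. Hence one of $\alpha(U)$ and $\alpha\theta(U)=\alpha(A)$ is not transitive. By Propositions~\ref{prop:norm} and~\ref{prop:id}, one of $\alpha$ and $\alpha\theta$ is inner. Thus $\Out(\Gamma)=\{1,[\theta]\}$.
\end{proof}

\subsection{The group $\Aut(W_n)$}

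\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Let $\alpha$ be an automorphism of $\Aut(W)$. By Proposition~\ref{prop:norm}, we may assume that it is the identity on $A$. It then preserves the centralizer of $H_1$, so it fixes $\ad_{x_1}$ by Lemma~\ref{lem:cent}. Conjugating by $A$, we see that it fixes every $\ad_{x_i}$, and hence every element of $\Inn(W)$.

We conclude with the classical argument of Burnside, on which \cite{DF} also relies. For $\varphi\in\Aut(W)$ and $w\in W$,
\[
\ad_{\alpha(\varphi)(w)}=\alpha(\varphi)\,\ad_w\,\alpha(\varphi)^{-1}=\alpha(\varphi\,\ad_w\,\varphi^{-1})=\ad_{\varphi(w)}.
\]
Since $W$ has trivial center, $\alpha(\varphi)=\varphi$.
\end{proof}

\end{document}
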